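\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bids}{\mathcal{B}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Derandomization of auctions in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a randomized truthful auction for a digital good can be
replaced by an \emph{efficient} deterministic one that earns nearly as much
on every bid vector. Aggarwal, Fiat, Goldberg, Hartline, Immorlica and Sudan
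gave a general derandomization that keeps a quarter of the revenue, up to an
additive term. Ben-Zwi, Newman and Wolfovitz gave one that loses
$O(h\sqrt{n\log(nh)})$ for $n$ bids in $\{1,\dots,h\}$. Neither runs in
polynomial time.

We show that every polynomial-time randomized auction has a deterministic
counterpart with the latter loss, computed by a circuit of size polynomial in
$n$ and $h$. The circuit is built in polynomial time from a random seed. With
probability at least $1-2^{-n}$ it is good for all bid vectors at once, so the
seed can be published and kept for good. If bids are rounded to powers of
$1+\eps$, the dependence on $h$ is polylogarithmic, and a $1-\eps$ fraction of
the revenue is kept up to an additive
$h\cdot\mathrm{poly}(\log(nh),1/\eps)$.

We complement this in two ways. For black-box derandomization, neither the
seed nor the polynomial dependence on the number of bid values can be avoided.
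For symmetric auctions with explicit price distributions we give a
construction that needs no seed, with a larger additive loss that is still
$o(nh)$.
\end{abstract}

\section{Introduction}

A seller of a digital good can serve any number of buyers at no cost, but
does not know what they are willing to pay. The prior-free approach to this
problem asks for a truthful auction whose revenue is high on \emph{every}
vector of bids \cite{GHKSW}. Truthfulness amounts to a restriction on
information: the price offered to a bidder may depend on all the bids except
her own.

The standard auctions with such guarantees are randomized, and symmetric
deterministic auctions cannot match them \cite{GHKSW}. Aggarwal, Fiat,
Goldberg, Hartline, Immorlica and Sudan \cite{AFGHIS} showed that asymmetry
can take the place of randomness. For bids in $[1,h]$, they turn a randomized
auction into a deterministic one that keeps a quarter of the expected revenue
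on rounded bids, less $O(h)$. Ben-Zwi, Newman and Wolfovitz \cite{BNW} removed
the factor of four, at an additive cost of $O(h\sqrt{n\log(nh)})$ for $n$ bids
in $\{1,\dots,h\}$.

Both constructions work with the table of all bid vectors. The first solves a
flow problem of exponential size, and the second applies the Lov\'asz local
lemma to exponentially many events. They leave open whether an efficient
randomized auction always has an efficient deterministic counterpart. We show
that it does, where efficient means computable by circuits of polynomial size,
and that the revenue guarantee of \cite{BNW} can be kept in full. The precise
statements are in Section~\ref{sec:results}.

\subsection*{Comparison to the derandomization of algorithms}
A randomized algorithm for a decision problem is turned into a circuit by
repeating it until its error probability is below the reciprocal of the number
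of inputs, and then fixing its coins \cite{Adleman}. The first step is not
available for auctions, because each bidder receives a single offer. Suppose,
for instance, that each of $n$ players guesses her own value out of $k$
possibilities by consulting a random table indexed by the values of the
others. On any given input, $n/k$ players are right in expectation. Yet the
expected number of inputs on which nobody is right is $(k-1)^n$. Such inputs
have to be repaired, and no player knows whether the true input is one of
them.

\subsection{Our model}

Logarithms are to base $2$. For a vector $b$, we write $b_{-i}$ for $b$ with
its $i$th entry deleted.

\begin{definition}[Auction]
There are $n$ bidders, whose bids lie in a set $\Bids\subset(0,h]$ of
$k\ge2$ rational numbers. A \emph{randomized auction} $A$ offers bidder $i$
the price $p_i=A(i,b_{-i},\rho)\ge0$, where $\rho$ is uniform in $\{0,1\}^r$.
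Its revenue on $b\in\Bids^n$ is
\[
\rev_A(b)=\sum_{i=1}^n\E\bigl[p_i\,\ind(p_i\le b_i)\bigr].
\]
The auction is \emph{deterministic} if it does not depend on $\rho$. It has
\emph{size} $s$ if it is computed by a circuit of size $s$, where $s$ also
bounds $r$ and the bit lengths of $h$, the bids and the prices.
\end{definition}

Every such auction is truthful. Correlations between the prices of different
bidders do not affect $\rev_A$.

\begin{definition}[Derandomization]
A \emph{derandomization} is a deterministic algorithm $D$ that is given $n$,
$\Bids$, $h$, $r$, a string $z$ called the \emph{seed}, and a pair
$(i,b_{-i})$. It may call $A$ on arguments of its choice, and it outputs a
price. For each fixed $z$ this is a deterministic auction, which we denote
by~$D_z$.
\end{definition}

\subsection{Discussion}

\subsubsection*{The role of the seed}
The seed is drawn once, when the auction is designed. The auction $D_z$ is
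truthful and efficient for every $z$. For all but a $2^{-n}$ fraction of the
seeds, its revenue guarantee holds for every bid vector, including those
chosen with knowledge of $z$. Hard-wiring a good seed gives a deterministic
circuit of polynomial size.

We do not know how to certify a seed efficiently, so our general result is
nonuniform in the same sense as \cite{Adleman}. By Theorem~\ref{thm:limits}(a),
this is unavoidable if $A$ can only be called as a black box. That argument
does not apply when the price distributions are given explicitly. In that case
we remove the seed for symmetric auctions, with a weaker bound
(Theorem~\ref{thm:symmetric}). We do not know whether it can be removed for
all auctions without weakening the bound.

\subsubsection*{Methodological challenges}
Think of a bid vector as a point of $\Bids^n$, and of the pair $(i,b_{-i})$ as
the line through it in direction $i$. A deterministic auction writes a price
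on each line, and each point imposes a constraint on its $n$ lines. We need to
compute any one entry of a solution without writing down the rest. This is the
task of a local computation algorithm \cite{RTVX}. Here the dependency graph
has $N=k^n$ vertices and degree about $nk$, which exceeds $\log N$, so the
dependence of the running time on the degree is decisive.

We sample all prices, mark the points whose revenue is too low, and sample
again on the lines through marked points. This may harm other points, which
must then be marked as well, and so on. A direct search for the origin of such
a cascade costs a factor of $nk$ per level. Three observations keep the cost
polynomial. First, a point needs to be marked only when many of its lines are
affected, and in $\Bids^n$ a deep cascade of this kind must start from many
independent failures. Second, a point needs to watch only the lines from which
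it earns revenue, so the cost of a level can be charged to the branching that
it forces. Third, an isoperimetric inequality keeps the marked clusters small.

\subsection{Outline of main results}\label{sec:results}

\subsubsection*{General auctions}
The main theorem has a parameter $T$ that trades running time against loss.
The implied constants in it are absolute. We have not tried to optimize them
or the exponents.

\begin{theorem}[General auctions]\label{thm:main}
Let $n\ge16$, and let $T$ be an integer with $1\le T\le\log n/\log\log n$.
There is a derandomization, uniform in all the parameters, with the following
properties for every auction $A$ of size $s$. The seed has length
$(ns\log k)^{O(1)}$, and each price is computed in time $(ns)^{O(1)}k^{O(T)}$.
With probability at least $1-2^{-n}$ over a uniformly random seed $z$, every
$b\in\Bids^n$ satisfies
\[
\rev_{D_z}(b)\ \ge\ \rev_A(b)
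-O\Bigl(\sqrt{T\,h\,(\rev_A(b)+h)\log(nk)}+T^6n^{3/T}h\Bigr).
\]
\end{theorem}

A constant value of $T$ gives the following.

\begin{corollary}[Integer bids]\label{cor:integer}
Fix $\eta>0$ and let $\Bids=\{1,\dots,h\}$. There is a derandomization running
in time polynomial in $n$, $h$ and $s$ such that, with probability at least
$1-2^{-n}$, every $b$ satisfies
\[
\rev_{D_z}(b)\ \ge\ \rev_A(b)
-O_\eta\Bigl(\sqrt{h\,(\rev_A(b)+h)\log(nh)}+n^{\eta}h\Bigr).
\]
In particular, for $\eta=1/2$ the loss is $O(h\sqrt{n\log(nh)})$.
\end{corollary}

Thus the bound of \cite{BNW} is attained in polynomial time. When $h$ is
large, we round the bids first, as is done in \cite{AFGHIS}, and let $T$ grow.

\begin{corollary}[Rounded bids]\label{cor:rounded}
Let $A$ be a polynomial-time randomized auction for rational bids in $[1,h]$,
where $h\ge2$. Let $1/\eps$ be a positive integer, and let $\bar b$ be $b$ with
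each entry rounded down to a power of $1+\eps$. There is a derandomization
running in time polynomial in $n$, $\log h$, $1/\eps$ and the input length such
that, with probability at least $1-2^{-n}$, every $b$ satisfies
\[
\rev_{D_z}(b)\ \ge\ (1-\eps)\rev_A(\bar b)
-O\bigl(h\,(\log n+\eps^{-1}\log h)^{12}\bigr).
\]
\end{corollary}

Rounding lowers the revenue of the best fixed price by a factor of at most
$1+\eps$. So any competitive ratio against this benchmark that is achieved by
an efficient randomized auction carries over, up to a factor $1+O(\eps)$ and
the additive term.

\subsubsection*{Symmetric auctions}
An auction is \emph{symmetric} if the distribution of $p_i$ depends only on
the multiset of entries of $b_{-i}$. We call it \emph{explicit} if the quantile
function $\pi(b_{-i},y)$ of this distribution can be computed in polynomial
time for dyadic $y\in(0,1)$.

\begin{theorem}[Symmetric auctions]\label{thm:symmetric}
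Let $A$ be explicit and symmetric, and let $k\le2^{\sqrt{\log n}}$. There is a
deterministic auction $D$, computable in polynomial time with no seed or
advice, such that every $b$ satisfies
\[
\rev_D(b)\ \ge\ \rev_A(b)-8hn\,2^{-\sqrt{\log n}/4}.
\]
\end{theorem}

\subsubsection*{Limits of black-box derandomization}
Theorem~\ref{thm:main} uses a seed, and its running time depends on $k$ rather
than $\log k$. If either feature is given up, the loss becomes a constant
fraction of the largest possible revenue $nh$.

\begin{theorem}[Black-box lower bounds]\label{thm:limits}
Let $D$ be a derandomization that makes at most $Q\ge1$ calls to $A$ for each
price.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $D$ has no seed, $\Bids=\{h/2,h\}$ and
$Q\le2^r/8$. Then there are $A$ and $b$ with $\rev_D(b)\le\rev_A(b)-nh/8$.
\item[\textup{(b)}] Suppose that $n\ge8$, $r\ge1$, $\Bids=\{1,\dots,h\}$ with
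$h$ divisible by $8$, and $Q\le h/(128n)$. Let the seed have any fixed
distribution. Then there is an $A$ for which, with probability at least $0.99$
over $z$, some $b$ has $\rev_{D_z}(b)\le\rev_A(b)-nh/128$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

The closest results are the two general derandomizations \cite{AFGHIS,BNW}
described above. Polynomial-time constructions were known for particular
auctions. One is given in \cite{AFGHIS}, which also introduced the connection
with hat puzzles. Its tool, Lemma~\ref{lem:signs} below, is the building block
of our Theorem~\ref{thm:symmetric}. Ben-Zwi and Newman \cite{BN} give an
optimal polynomial-time auction for two bid values.

Our proof of Theorem~\ref{thm:main} starts from the local lemma formulation of
\cite{BNW}. The argument that failures form small clusters
(Lemma~\ref{lem:sparse}) is due to Beck \cite{Beck} and Alon \cite{Alon}. Its
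use for local computation, with limited independence, is due to Rubinfeld,
Tamir, Vardi and Xie \cite{RTVX} and to Alon, Rubinfeld, Vardi and Xie
\cite{ARVX}. Local computation was brought to mechanism design, for a
different purpose, by Hassidim, Mansour and Vardi \cite{HMV}.

The general local algorithms for the local lemma do not give polynomial time
here. With $N$ events of probability $p$ and dependency degree $d$, the
algorithm of \cite{AGI} makes $N^{\Omega(1)}$ probes, the bound of \cite{BGR}
is for constant $d$, and the algorithm of Davies-Peck \cite{DP} makes
$d^{O(\log\log_{1/p}N)}$ probes. For the instance of \cite{BNW}, the last bound
is $(nh)^{O(\log n)}$.

\section{General auctions}

We prove Theorem~\ref{thm:main} in a slightly more general form. The elements
of $\Bids^n$ are called \emph{points}. The \emph{line} $\ell_i(b)$ consists of
the $k$ points that agree with $b$ outside coordinate $i$. Distance means
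Hamming distance, and points at distance $1$ are \emph{adjacent}.

A randomized rule assigns an action $A(\ell,\rho)$ to each line $\ell$. There
are $k$ payoff functions, indexed by $c$, with rational values
$u_c(b,i,a)\in[0,1]$. We assume that the rule and the payoffs can be computed
in time $(ns)^{O(1)}$. Put
\[
\mu_c(b)=\sum_{i=1}^n\E_\rho\,u_c\bigl(b,i,A(\ell_i(b),\rho)\bigr).
\]

\begin{theorem}[Rules on lines]\label{thm:lines}
With $n$, $T$, the seed length and the running time as in
Theorem~\ref{thm:main}, one can compute an action $D_z(\ell)$ from $\ell$ and
$z$ so that, with probability at least $1-2^{-n}$, for all $b$ and $c$,
\[
\sum_{i=1}^n u_c\bigl(b,i,D_z(\ell_i(b))\bigr)\ \ge\ \mu_c(b)
-O\Bigl(\sqrt{T(\mu_c(b)+1)\log(nk)}+T^6n^{3/T}\Bigr).
\]
\end{theorem}

Theorem~\ref{thm:main} is the case in which actions are prices and every $u_c$
equals $(a/h)\ind(a\le b_i)$.

\begin{remark}[Hats of many colors]
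Let $b_i$ be the color of the hat of player $i$, let the action be a nearly
uniform random color, and take $u_c(b,i,a)=\ind(a=b_i=c)$. For each fixed
$\eta>0$ we obtain a strategy of size polynomial in $n$ and $k$ with the
following property. For every color, if $m$ players wear it, then at least
$m/k-O_\eta(\sqrt{(m/k+1)\log(nk)}+n^\eta)$ of them guess correctly. This is an
efficient approximate solution of the hat puzzle that \cite{AFGHIS} solve by a
flow of exponential size.
\end{remark}

\subsection{The construction}

Set
\[
\Delta=nk,\qquad \sigma=\lceil10\,Tn^{1/T}\rceil,\qquad
\Lambda=13\,T\lceil\log\Delta\rceil,\qquad M=2n^3\lceil\log k\rceil.
\]
A ball of radius $t$ has at most $\Delta^t$ points. The assumption on $T$ says
that
\begin{equation}\label{eq:T}
n^{1/T}\ge\log n.
\end{equation}

\subsubsection*{The seed}
The seed describes independent random functions $g_1,\dots,g_M$ and
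$f_0,f_1,\dots,f_n$ from lines to $\{0,1\}^r$. Each of them takes independent
uniform values on any $n^2$ distinct lines. To get such a function, encode the
lines as elements of a field of order $2^m$, where $m\ge r$ and
$m=O(r+n\log k)$. Evaluate a uniformly random polynomial of degree less than
$n^2$, and keep $r$ bits of the value. We take $m$ of the form $2\cdot3^a$,
for which $x^m+x^{m/2}+1$ is irreducible over $\mathbb F_2$. The seed has the
required length.

\subsubsection*{Poor points}
For a function $f$ from lines to $\{0,1\}^r$, put
\[
X_c(b,f)=\sum_{i=1}^n u_c\bigl(b,i,A(\ell_i(b),f(\ell_i(b)))\bigr),
\qquad
\hat\mu_c(b)=\frac1M\sum_{j=1}^M X_c(b,g_j).
\]
Call $b$ \emph{poor for $f$} if, for some $c$,
\[
X_c(b,f)<\hat\mu_c(b)-1-\sqrt{2\Lambda(\hat\mu_c(b)+1)}.
\]
This can be tested exactly in rational arithmetic.

\subsubsection*{Classes of directions}
Let $x_{c,i}(b)$ be the $i$th term of $X_c(b,f_0)$. The \emph{classes} of $b$
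are the nonempty sets among
\[
C_{c,j}(b)=\{i: 2^{-j-1}<x_{c,i}(b)\le2^{-j}\},
\qquad 0\le j<\lceil\log n\rceil.
\]
For a class $C$, let $e(C)$ be the least positive integer $e$ with
$|C|\le\sigma^{3e}$. Since $\sigma^T\ge n$, and by minimality,
\begin{equation}\label{eq:e}
1\le e(C)\le T,\qquad \sigma^{e(C)}\le\sigma|C|^{1/3}.
\end{equation}

\subsubsection*{Marked points}
Let $B_0$ be the set of points that are poor for $f_0$, and let
$B_w=\varnothing$ for $w<0$. For $1\le w<2T$, put $b$ in $B_w$ if it has a
class $C$ such that
\begin{equation}\label{eq:level}
\bigl|\{i\in C:\ \ell_i(b)\setminus\{b\}\text{ meets }B_{w-e(C)}\}\bigr|
\ \ge\ \sigma^{e(C)}.
\end{equation}
These sets need not be nested. A point is \emph{marked} if it lies in
$B_0\cup\dots\cup B_{T-1}$. A \emph{cluster} is a connected component of the
set of marked points under adjacency. All marked points on one line belong to
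the same cluster.

\subsubsection*{The rule}
To compute $D_z(\ell)$, test whether $\ell$ contains a marked point.
\begin{itemize}
\item If it does not, output $A(\ell,f_0(\ell))$.
\item If it does, find the cluster $K$ of that point by breadth-first search.
Let $j(K)$ be the least $j\in\{1,\dots,n\}$ such that no point of $K$ is poor
for $f_j$. Output $A(\ell,f_{j(K)}(\ell))$.
\end{itemize}
If the search finds more than $2n^2k^{2T+1}$ points, or if $j(K)$ does not
exist, stop and output $A(\ell,f_0(\ell))$.

A large class is expensive to inspect, but it lowers the index $w$ in
\eqref{eq:level} by a correspondingly large amount. This gives the following
bound, which is proved in the Appendix.

\begin{lemma}\label{lem:time}
For every seed, $D_z(\ell)$ can be computed in time $(ns)^{O(1)}k^{O(T)}$.
\end{lemma}

\subsection{Poor points are sparse}

We use two standard bounds for a sum $X$ of $m$ independent random variables
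with values in $[0,1]$ and with $\E X=\mu$. They are Hoeffding's inequality,
$\Prob[|X-\mu|>t]\le2e^{-2t^2/m}$, and the Chernoff bound,
$\Prob[X<\mu-\sqrt{2\Lambda\mu}\,]\le e^{-\Lambda}$.

The variables $X_c(b,g_j)$, $1\le j\le M$, are independent, lie in $[0,n]$ and
have mean $\mu_c(b)$. Hence
\begin{equation}\label{eq:accurate}
|\hat\mu_c(b)-\mu_c(b)|\le1\qquad\text{for all $b$ and $c$},
\end{equation}
except with probability at most
$2k^{n+1}e^{-2M/n^2}\le2k^{1-3n}\le2^{-n-2}$. From now on we fix
$g_1,\dots,g_M$ so that \eqref{eq:accurate} holds.

If $b$ is poor for $f$, then $X_c(b,f)<\mu_c(b)-\sqrt{2\Lambda\mu_c(b)}$ for
some $c$. Therefore, for $0\le j\le n$,
\begin{equation}\label{eq:poor}
\Prob[b\text{ is poor for }f_j]\le ke^{-\Lambda}\le\Delta^{-12T}.
\end{equation}
If $b$ is not poor for $f$, then for all $c$,
\begin{equation}\label{eq:notpoor}
X_c(b,f)\ \ge\ y_c(b):=\mu_c(b)-2-\sqrt{2\Lambda(\mu_c(b)+2)}.
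\end{equation}

Call a set of points \emph{scattered} if no two of them are adjacent. Call it
\emph{linked} if it becomes connected when points at distance at most $4T$ are
joined.

\begin{lemma}\label{lem:sparse}
With probability at least $1-2^{-n-2}$ over $f_0$, every scattered linked
subset of $B_0$ has fewer than $n$ points.
\end{lemma}

\begin{proof}
A linked set with at least $n$ points has a linked subset with exactly $n$
points. Such a subset is the range of a walk around a spanning tree, which has
fewer than $2n$ steps of length at most $4T$. So there are at most
$k^n\Delta^{8Tn}$ of them.

The lines through $n$ scattered points are $n^2$ distinct lines. The events
that these points lie in $B_0$ are therefore independent. By \eqref{eq:poor},
the probability that the conclusion fails is at most
$k^n\Delta^{8Tn}\Delta^{-12Tn}\le\Delta^{-3n}\le2^{-n-2}$.
\end{proof}

\subsection{The geometry of the marked points}

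In this subsection we fix $f_0$ so that the conclusion of
Lemma~\ref{lem:sparse} holds. We first show that the cascade stops before
level $T$.

\begin{lemma}\label{lem:depth}
$B_w=\varnothing$ for $T\le w<2T$.
\end{lemma}

\begin{proof}
For each $v\ge1$ and each point of $B_v$, fix a class $C$ that satisfies
\eqref{eq:level} at level $v$. On each line counted there, fix one other point
that lies in $B_{v-e(C)}$.

Suppose that $b\in B_w$ with $T\le w<2T$. Start a random walk at $b$, with
level $w$. At a point with level $v\ge1$ and chosen class $C$, pick uniformly
one of the directions counted in \eqref{eq:level} that the walk has not yet
used. Move to the chosen point on that line, with level $v-e(C)$. This level is
nonnegative, since $B_{v-e(C)}$ is nonempty. Fewer than $2T$ directions have
been used, so the number of choices is at least
\[
\sigma^{e(C)}-2T\ \ge\ (\sigma/2)^{e(C)}.
\]
The walk reaches level $0$, at a point of $B_0$, within $w$ steps.

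The values of $e$ along the walk add up to $w$, so each sequence of directions
has probability at most $(2/\sigma)^w$. Each \emph{set} of directions therefore
has probability at most
\[
w!\,(2/\sigma)^w\le(4T/\sigma)^w\le(4T/\sigma)^T\le\frac{(2/5)^T}{n}
\le\frac1{2Tn}.
\]
Some length $t$ of the walk has probability at least $1/(2T)$. So at least $n$
different sets of $t$ directions occur. Choose one walk for each of them.

The endpoint of a walk differs from $b$ exactly in the directions that the walk
used. Two distinct sets of the same size have a symmetric difference of size at
least $2$. The chosen endpoints are thus at pairwise distances between $2$ and
$2t<4T$. They form a scattered linked subset of $B_0$ with at least $n$ points,
a contradiction.
\end{proof}

\begin{lemma}\label{lem:cluster}
Every cluster $K$ satisfies $|K|\le n\Delta^T$ and $|K|\le2n^2k^{2T+1}$.
\end{lemma}

\begin{proof}
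A point of $B_w$ with $1\le w<T$ is adjacent to a point of $B_v$ for some
$0\le v<w$. So every point of $K$ is within distance $T-1$ of $K\cap B_0$. Let
$Y$ be a maximal scattered subset of $K\cap B_0$. Every point of $K\cap B_0$ is
within distance $1$ of $Y$, and every point of $K$ is within distance $T$ of
$Y$. Since $K$ is connected and $2T+1\le4T$, the set $Y$ is linked. Hence
$|Y|<n$, and
\[
|K\cap B_0|\le n\Delta,\qquad |K|\le n\Delta^T.
\]
If $k\ge n$, then $n\Delta^T\le k^{2T+1}$ and we are done.

Suppose that $k<n$. Then $\log|K|\le(2T+1)\log n\le\sigma/2$ by \eqref{eq:T}.
Let $Z$ be a uniformly random point of $K$, and let $H$ denote entropy. We use
Han's inequality \cite{Han}, in the form
\[
\sum_{i=1}^n\E\log|K\cap\ell_i(Z)|=\sum_{i=1}^nH(Z_i\mid Z_{-i})
\le\sum_{i=1}^nH(Z_i\mid Z_1,\dots,Z_{i-1})=\log|K|.
\]
By \eqref{eq:level}, each point of $K\setminus B_0$ lies on at least $\sigma$
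lines that contain a second point of $K$. The left side is therefore at least
$\sigma|K\setminus B_0|/|K|$. It follows that $|K\setminus B_0|\le|K|/2$, so
$|K|\le2|K\cap B_0|\le2n^2k$.
\end{proof}

\subsection{The payoff guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Condition on \eqref{eq:accurate} and on the conclusion of
Lemma~\ref{lem:sparse}. The clusters do not depend on $f_1,\dots,f_n$. For a
cluster $K$ and $j\ge1$, the probability that some point of $K$ is poor for
$f_j$ is at most $n\Delta^T\Delta^{-12T}\le\Delta^{-10}$, by \eqref{eq:poor}
and Lemma~\ref{lem:cluster}. There are at most $k^n$ clusters. So $j(K)$ exists
for every cluster, except with probability at most
$k^n\Delta^{-10n}\le2^{-n-2}$.

The three failure probabilities add up to less than $2^{-n}$. Assume that none
of the failures occurs. By Lemma~\ref{lem:cluster}, the rule never stops early.
Fix $b$ and $c$, write $\mu=\mu_c(b)$ and $y=y_c(b)$, and let $U$ be the total
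payoff $\sum_i u_c(b,i,D_z(\ell_i(b)))$.

Suppose first that $b$ is marked, and let $K$ be its cluster. Every line
through $b$ uses $f_{j(K)}$, and $b$ is not poor for this function. So $U\ge y$
by \eqref{eq:notpoor}.

Now suppose that $b$ is not marked. Then $X:=X_c(b,f_0)\ge y$. Let $C$ be a
class of $b$, and let $0\le w<T$. By \eqref{eq:e}, we have $1\le w+e(C)<2T$.
The point $b$ is not in $B_{w+e(C)}$, either because it is unmarked or by
Lemma~\ref{lem:depth}. So fewer than $\sigma^{e(C)}$ of the lines $\ell_i(b)$
with $i\in C$ meet $B_w$. Summing over $w$ and using \eqref{eq:e}, at most
$T\sigma|C|^{1/3}$ of these lines contain a marked point. All the others use
$f_0$.

We have $|C_{c,j}(b)|\le2^{j+1}X$, and each direction in $C_{c,j}(b)$
contributes at most $2^{-j}$ to $X$. The directions that lie in no $C_{c,j}(b)$
contribute at most $1$ in total. Since payoffs are nonnegative,
\[
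U\ \ge\ X-1-T\sigma\sum_{j\ge0}2^{-j}(2^{j+1}X)^{1/3}
\ \ge\ X-1-4T\sigma X^{1/3}.
\]
For $a>0$ we have $aX^{1/3}\le\sqrt X+a^3$, as one sees by comparing $a$ with
$X^{1/6}$. The function $x-\sqrt x$ is increasing for $x\ge1$, and $y\le\mu$.
So if $y\ge1$, then
\[
U\ \ge\ y-1-\sqrt\mu-(4T\sigma)^3.
\]
If $y<1$, this holds because $U\ge0$.

In all cases $\mu-U\le3+\sqrt{2\Lambda(\mu+2)}+\sqrt\mu+(4T\sigma)^3$. This is
the stated bound, since $\Lambda=O(T\log(nk))$ and $\sigma=O(Tn^{1/T})$. The
running time is given by Lemma~\ref{lem:time}.
\end{proof}

Corollaries~\ref{cor:integer} and~\ref{cor:rounded} follow by choosing $T$. The
calculations are in the Appendix.

\section{Symmetric auctions}

In a symmetric auction, bidders with equal bids face the same price
distribution. It is therefore enough to give each bidder a number in $(0,1)$,
computed from the other bids, so that the numbers are evenly spread within each
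group of equal bidders. One binary digit is supplied by the permutation sign
argument of Aggarwal et al.\ \cite{AFGHIS}, whose proof we recall.

\begin{lemma}[\cite{AFGHIS}]\label{lem:signs}
Let $a_1,\dots,a_g$ be distinct elements of an ordered set, and let $\inv$
denote the number of inversions of a sequence. The digits
$j+\inv(a_{-j})\bmod 2$ alternate when the indices $j$ are listed in increasing
order of $a_j$.
\end{lemma}

\begin{proof}
Let $a_j$ have rank $t$, and let $x$ be the number of $j'<j$ with
$a_{j'}<a_j$. Then $\inv(a)-\inv(a_{-j})=(j-1-x)+(t-1-x)$. Hence
$j+\inv(a_{-j})\equiv\inv(a)+t\pmod 2$.
\end{proof}

The lemma cannot be applied a second time to the same bidders, because a
bidder's own bid affects the digits of all the others. We therefore obtain each
new digit from a different row of a grid.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $d=\lfloor\sqrt{\log n}/4\rfloor$ and $g=k4^d$. If $d=0$ the bound is
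trivial, so assume $d\ge1$. We have $\log g^d\le\frac38\log n$, and hence
$g^d\le n2^{-d}$. Divide the bidders into groups, each indexed by
$\{1,\dots,g\}^d$. Fewer than $g^d$ bidders are left over, and we offer them
the price $0$.

A \emph{$t$-row} is a set of $g$ bidders of one group whose indices differ only
in coordinate $t$. For $t=1,\dots,d$, give each bidder the key
\[
(\text{her bid},\ \text{her first $t-1$ digits},\ \text{her index}).
\]
Order the keys lexicographically, and apply Lemma~\ref{lem:signs} in each
$t$-row to obtain the $t$th digits.

We claim that the first $t$ digits of bidder $j$ depend only on the bids of the
\emph{other} bidders of her group who agree with $j$ in coordinates
$t+1,\dots,d$. Indeed, her $t$th digit is a function of the keys of the bidders
$j'\ne j$ in her $t$-row. By induction, the key of $j'$ depends only on bidders
who agree with $j'$ in coordinates $t,\dots,d$. All of these differ from $j$ in
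coordinate $t$. This proves the claim.

The $d$ digits of $j$ name a dyadic interval of length $2^{-d}$. Offer her the
price $\pi(b_{-j},y)$, where $y$ is the midpoint of this interval. By the claim,
the price does not depend on $b_j$. It can be computed in polynomial time by
substituting any value for $b_j$ and running the $d$ rounds.

Fix $b$. Let $m_c$ be the number of grouped bidders who bid $c$. In a $t$-row,
the bidders with a given bid and given first $t-1$ digits are consecutive in
the order of keys. So the number of them who get a given $t$th digit differs
from half their number by at most $1/2$. There are at most $n/g$ such rows. By
induction on $t$, each interval of length $2^{-d}$ is assigned to at least
$m_c2^{-d}-n/g$ bidders who bid $c$.

All bidders who bid $c$ have the same quantile function $\pi_c$. The function
$\varphi_c=\pi_c\ind(\pi_c\le c)$ takes values in $[0,h]$, and it is
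nondecreasing until it drops to $0$. Its total variation is at most $2h$. Its
average over the $2^d$ midpoints is therefore at least
$\int_0^1\varphi_c-2h2^{-d}$. It follows that
\[
\rev_D(b)\ \ge\ \sum_c m_c\Bigl(\int_0^1\varphi_c-2h2^{-d}\Bigr)
-k2^d\,\frac ng\,h
\ \ge\ \rev_A(b)-hg^d-3hn2^{-d}.
\]
The loss is at most $4hn2^{-d}\le8hn2^{-\sqrt{\log n}/4}$.
\end{proof}

\section{Black-box lower bounds}

In both parts we run $D$ on a simple auction $A_0$, and then change $A_0$ at
places that the relevant computations do not examine.

\subsection{A seed is necessary}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(a)}]
Let $A_0$ always offer the price $0$, and let $D_0$ be the auction that $D$
produces from $A_0$. If $b$ is uniform in $\{h/2,h\}^n$, then $\E b_i=3h/4$,
while any price that is independent of $b_i$ earns at most $h/2$ in
expectation. So some $b$ satisfies $\rev_{D_0}(b)\le\sum_ib_i-nh/4$.

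The $n$ computations of $D_0$ at this $b$ make at most $nQ$ calls. For each
$i$, let $A(i,b_{-i},\rho)=b_i$ whenever $(i,b_{-i},\rho)$ is not one of these
calls. Let $A=A_0$ everywhere else. Then $D$ offers the same prices at $b$ for
$A$ as for $A_0$, whereas
\[
\rev_A(b)\ge\sum_ib_i-hnQ2^{-r}\ge\sum_ib_i-nh/8.\qedhere
\]
\end{proof}

\subsection{Dependence on the number of bid values is necessary}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(b)}]
Let $A_0$ offer $h/4$ or $3h/4$, each with probability $1/2$. Let $N=2^{n+10}$.
For $j=1,\dots,N$, choose independently a uniform point $b^j$ and a uniform
subset $I^j$ of $\{1,\dots,n\}$. Let $A$ offer the price $b^j_i$ with certainty
on the line $\ell_i(b^j)$ for each $i\in I^j$, using the least $j$ in case of
conflict. Let $A=A_0$ on all other lines. By averaging over $A$, it suffices to
fix the seed and show that, with probability at least $0.99$ over $A$, some
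point has loss at least $nh/128$.

Run $D_z$ on $A_0$. Let $\gamma_i(b)$ be the expected payment of bidder $i$
under $A_0$, minus her payment under $D_z$. Let
$G(b)=\sum_i\max(\gamma_i(b),0)$. Fix $b_{-i}$, and let $p$ be the price that
$D_z$ offers. If $p\le3h/8$, then $\gamma_i\ge h/8$ for all $b_i\ge3h/4$. If
$p>3h/8$, then $\gamma_i=h/8$ for all $b_i\in[h/4,3h/8]$. For uniform $b$ this
gives $\E G\ge nh/64$. Since $G\le nh/2$, we get
$\Prob[G\ge nh/128]\ge1/64$.

Consider the following conditions on $j$. All computations in them are run
on $A_0$.
\begin{enumerate}
\item[(i)] $G(b^j)\ge nh/128$.
\item[(ii)] For each $i$, the computation for $\ell_i(b^j)$ makes no call on
another line through $b^j$.
\item[(iii)] $I^j=\{i:\gamma_i(b^j)\le0\}$.
\item[(iv)] No $b^{j'}$ with $j'\ne j$ lies on a line through $b^j$, or on a
line called by one of these $n$ computations.
\end{enumerate}
The computation for $\ell_i(b)$ does not depend on $b_i$, and a line in another
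direction passes through $b$ for at most one value of $b_i$. So (ii) fails with
probability at most $nQ/h\le1/128$. Conditions (i)--(iii) therefore hold with
probability at least $2^{-n}/128$, independently for different $j$. With
probability at least $1-e^{-8}$ they hold for some $j$.

The lines in (iv) contain at most $n(Q+1)h\le h^2$ points, and
$h\ge128n\ge2^{10}$. The probability that some $j$ satisfies (iii) but not (iv)
is thus at most $N^22^{-n}h^{2-n}\le2^{40-9n}\le2^{-32}$. Hence, with
probability at least $0.99$, some $j$ satisfies all four conditions.

Take such a $j$ and run $D_z$ on $A$. If $i\notin I^j$, then by (ii) and (iv)
the auctions $A$ and $A_0$ agree on $\ell_i(b^j)$ and on every line that its
computation calls. So $D_z$ earns exactly $\gamma_i(b^j)$ less than $A$ from
bidder $i$. If $i\in I^j$, then $A$ earns the whole bid $b^j_i$, and $D_z$
cannot earn more. The loss at $b^j$ is at least $G(b^j)\ge nh/128$.
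\end{proof}

\appendix
\section*{Appendix: Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
To \emph{examine} a point means to compute its classes and to test whether it
is poor for each of $f_0,\dots,f_n$. This takes time $(nsk)^{O(1)}$. Let
$J=\lceil\log n\rceil$, and let $q(w)$ bound the number of points examined in
deciding membership in $B_w$ directly from the definition. We may take $q(w)=0$
for $w<0$ and $q(0)=1$. A point has at most $kJ$ classes, a class $C$ has at
most $\sigma^{3e(C)}$ directions, and a line has $k$ points. So for $w\ge1$,
\[
q(w)\le1+Jk^2\max_{e\ge1}\sigma^{3e}q(w-e).
\]
Put $\Gamma=2Jk^2\sigma^3$. Since $Jk^2\sigma^{3e}\le\Gamma^e/2$ for $e\ge1$,
induction gives $q(w)\le\Gamma^w$.

Because $n\ge16$, we have $2J\le(\log n)^2$ and
$\sigma\le11Tn^{1/T}\le(\log n)^3n^{1/T}$. By \eqref{eq:T}, this gives
$(2J)^T\le n^2$ and $\sigma^T\le n^4$. Hence $\Gamma^T\le n^{14}k^{2T}$.
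Testing whether a point is marked thus examines at most $Tn^{14}k^{2T}$ points.
The rule makes this test for the $k$ points of $\ell$, and for the at most
$\Delta$ neighbors of each of at most $2n^2k^{2T+1}$ points in the search. The
total time is $(ns)^{O(1)}k^{O(T)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Take $k=h$ and $T=\lceil3/\eta\rceil$. If $n$ is too small for
Theorem~\ref{thm:main} to apply, then $n=O_\eta(1)$, and offering the price $0$
loses at most $nh=O_\eta(h)$. The last assertion follows from
$\rev_A(b)\le nh$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rounded}]
Let $\Bids$ be the set of powers of $1+\eps$ in $[1,h]$. Then
$k=\Theta(\eps^{-1}\log h)$. Put $L=k+\lceil\log n\rceil$. If $n<16$ or
$n\le L$, the bound is trivial. Otherwise let $T=\lfloor\log n/\log L\rfloor$.
Then
\[
1\le T\le\frac{\log n}{\log\log n},\qquad k^T\le n,\qquad n^{1/T}\le L^2,
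\qquad T\le L.
\]
Apply Theorem~\ref{thm:main} to the restriction of $A$ to $\Bids^n$, and offer
bidder $i$ the price computed from $\bar b_{-i}$. The running time is as
stated, because $k^T\le n$. A price accepted at the bid $\bar b_i$ is also
accepted at $b_i$, so the revenue at $b$ is at least the revenue at $\bar b$.

The second error term of Theorem~\ref{thm:main} is $O(hL^{12})$. By the
inequality of arithmetic and geometric means, the first is at most
\[
\eps\bigl(\rev_A(\bar b)+h\bigr)+O\bigl(\eps^{-1}hT\log(nk)\bigr)
\le\eps\rev_A(\bar b)+O(hL^3).\qedhere
\]
\end{proof}

\end{document}
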